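# Random tensor decompositions are well conditioned up to the generic rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the condition number of a sum of $r$ random rank-one tensors of order $k\ge3$ in dimension $d$. Counting parameters shows that it is infinite once $r$ exceeds $d^k/(kd-k+1)$. We prove that if $r$ is at most a fraction $1-\varepsilon$ of this number, then the condition number is at most $20/\varepsilon$ with high probability. For third-order tensors this covers all ranks up to $(1-\varepsilon)d^2/3$. In the same range, the Gauss-Newton method converges quadratically to the decomposition from a ball whose radius depends on neither $d$ nor $r$. The main tool is a Bai-Yin type bound for random matrices with deterministic block coefficients.

**Index Terms:** tensor decomposition, condition number, Terracini matrix, Gauss-Newton method, quadratic convergence.

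## I. Introduction

### A. Tensor Decomposition Problem

Many problems in signal processing and statistics ask for the rank-one summands of a tensor [1]. Suppose that

$$T=\sum_{i=1}^r A_i,\qquad A_i=\lambda_i\,a_{i1}\otimes\cdots\otimes a_{ik}, \tag{I.1}$$

where $k\ge 3$, $\lambda_i\neq0$ and the $a_{is}\in\mathbb R^d$ are unit vectors. The task is to recover $A_1,\dots,A_r$ from a possibly noisy copy of $T$. Each summand has $m=k(d-1)+1$ degrees of freedom, so even local recovery requires $r\le d^k/m$.

For exact data this count is asymptotically correct. Lickteig [2] for $k=3$, and Abo, Ottaviani and Peterson [3] for general $k$, showed that generic summands are locally determined up to $r=(1-o(1))d^k/m$. Generic uniqueness is also known for ranks of order $d^{k-1}$ [4]. These results are algebraic and say nothing about the amplification of errors.

The amplification is measured by the condition number $\kappa$ of Breiding and Vannieuwenhoven [5], which also governs the local convergence of the Gauss-Newton method [6]. Its expectation is infinite in several natural random models [7], so the relevant question concerns its typical size.

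The quantitative recovery theory covers much smaller ranks. For $k=3$, the robust Kruskal theorem of Bhaskara, Charikar and Vijayaraghavan [8] applies to $r=O(d)$. For random summands, Anandkumar, Ge and Janzamin [9] proved local convergence of alternating updates for $r=o(d^{3/2})$. Ma, Shi and Steurer [10] gave a polynomial-time algorithm for random symmetric tensors with $r\le d^{3/2}/\mathrm{polylog}\,d$. Inverse-polynomial singular value bounds for related structured matrices appear in [11].

This leaves the following question. Does a random decomposition remain well conditioned between $d^{3/2}$ and the parameter count $d^2/3$? We know of no earlier dimension-free bound on $\kappa$ for $r$ of order $d^{k-1}$, and of no quantitative bound that reaches the parameter count.

### B. Our contribution

We answer this question for every order $k\geq 3$. If the $a_{is}$ are independent and uniform on the sphere and $r\le(1-\varepsilon)d^k/m$, then with high probability

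$$\kappa\le 20/\varepsilon .$$

The range of $r$ is asymptotically optimal. We deduce that the errors $e_t$ of the Gauss-Newton iterates satisfy

$$e_{t+1}\le \frac{60k^2}{\varepsilon}\,\big(e_t^2+\|E\|\big)$$

near the solution, where $E$ is the noise.

Both statements are local. We do not prove global uniqueness under noise, and we do not construct a starting point. For $r\gg d^{k/2}$ there is evidence that no efficient algorithm can find one [12].

### C. Notations

Vectors and tensors carry the Euclidean norm $\|\cdot\|$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. We write $\sigma_{\min}(X)=\min_{\|x\|=1}\|Xx\|$, and $\preceq$ is the semidefinite order.

Positive constants $C,c$ may depend on fixed parameters, but not on $d$. An event holds *with overwhelming probability* (w.o.p.) if, for every fixed $D$, its probability is at least $1-d^{-D}$ for all large $d$.

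### D. Organization

Section II defines the condition number and states the main theorem. Section III treats the Gauss-Newton method. The two theorems are proved in the Appendix.

## II. Conditioning

### A. The Terracini matrix

Let $X=\mu\,x_1\otimes\cdots\otimes x_k\ne0$ with unit vectors $x_s$. The tangent space $\mathcal T(X)$ to the manifold of rank-one tensors is spanned by the tensors obtained by replacing one factor of $X$ with an arbitrary vector. It has dimension $m$. With $p_s=x_sx_s^\top$, the orthogonal projector onto it is

$$P_X=\sum_{s=1}^k p_1\otimes\cdots\otimes p_{s-1}\otimes I\otimes p_{s+1}\otimes\cdots\otimes p_k-(k-1)\,p_1\otimes\cdots\otimes p_k. \tag{II.1}$$

Let the columns of $U_i$ be an orthonormal basis of $\mathcal T(A_i)$. The *Terracini matrix* is $U=[U_1,\dots,U_r]\in\mathbb R^{d^k\times rm}$. It represents the derivative of $(X_1,\dots,X_r)\mapsto\sum_iX_i$ at $(A_1,\dots,A_r)$, and the condition number of (I.1) is [5]

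$$\kappa=1/\sigma_{\min}(U).$$

It does not depend on the weights $\lambda_i$.

### B. The condition number of a random decomposition

**Theorem II.1.** *Fix $k\ge3$ and $0<\varepsilon<1$. Suppose that the $a_{is}$ are independent and uniform on the unit sphere of $\mathbb R^d$, and that $rm\le(1-\varepsilon)d^k$. Then, with overwhelming probability,*

$$\sigma_{\min}(U)\ge\frac{\varepsilon}{20},\qquad \|U\|\le3 .$$

**Remark II.1.** If $rm>d^k$, then $U$ has more columns than rows, so $\kappa=\infty$ for every choice of summands.

**Remark II.2.** The threshold arises in the proof as follows. Put $\alpha=r/d^{k-1}$. Variations of the first factors occupy a fraction $\alpha$ of the tensor space. After we project them out, the other variations behave like a Gaussian matrix with aspect ratio $(k-1)\alpha/(1-\alpha)$. This ratio is less than one exactly when $k\alpha<1$.

## III. Gauss-Newton Method

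### A. Gauss-Newton iteration

We observe $\widetilde T=T+E$ and use the Riemannian form of the method [6]. Each step solves a linearized problem and then returns to rank-one tensors.

For a tensor $Y$, let $p_s$ project onto a leading left singular vector of its $s$-th unfolding, and set $\mathcal R(Y)=(p_1\otimes\cdots\otimes p_k)Y$. This is the truncated higher-order singular value decomposition [13]. It satisfies $\|Y-\mathcal R(Y)\|\le\sqrt k\,\|Y-A\|$ for every rank-one $A$. Hence

$$\|\mathcal R(Y)-A\|\le(1+\sqrt k)\|Y-A\|\le k\|Y-A\|. \tag{III.1}$$

**Algorithm 1** (Gauss-Newton method)

*Input:* $\widetilde T$ and rank-one tensors $X_1^0,\dots,X_r^0$.

For $t=0,1,\dots$:

1. Find $\xi_i\in\mathcal T(X_i^t)$ minimizing $\big\|\widetilde T-\sum_i(X_i^t+\xi_i)\big\|$.
2. Set $X_i^{t+1}=\mathcal R(X_i^t+\xi_i)$ for every $i$.

### B. Convergence property

We measure the error by $e_t=\big(\sum_i\|X_i^t-A_i\|^2\big)^{1/2}$. The next theorem is a version of the local analysis in [6] with explicit, dimension-free constants.

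**Theorem III.1.** *Suppose that $|\lambda_i|\ge1$ for all $i$ and that $b\ge3k^2\kappa$. If $e_t\le1/(4b)$, then step 1 has a unique solution and*

$$e_{t+1}\le b\,\big(e_t^2+\|E\|\big).$$

Together with Theorem II.1, it gives the following guarantee.

**Corollary III.1.** *Assume the hypotheses of Theorem II.1 and put $b=60k^2/\varepsilon$. With overwhelming probability, the following holds for all weights $|\lambda_i|\ge1$, all $E$ with $\|E\|\le1/(8b^2)$, and all starting points with $e_0\le1/(4b)$:*

$$e_t\le\max\Big\{\frac{2^{-2^t}}{2b},\ 2b\|E\|\Big\}\qquad(t\ge0).$$

*Proof.* On the event of Theorem II.1 we have $b\ge3k^2\kappa$. Put $f_t=2be_t$ and $\nu=4b^2\|E\|\le1/2$. Whenever $f_t\le1/2$, Theorem III.1 gives $f_{t+1}\le\max\{f_t^2,\nu\}$. Induction yields $f_t\le\max\{2^{-2^t},\nu\}$. ∎

**Remark III.1.** For exact data, accuracy $\delta$ is reached in $O(\log\log(1/\delta))$ iterations, uniformly in $d$ and $r$.

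## IV. Appendix

### A. Proof of Theorem II.1

We use five standard results.

**(T1)** [14] If $L\le d$ and $G\in\mathbb R^{d\times L}$ has independent standard Gaussian entries, then all its singular values lie in $[\sqrt d-\sqrt L-u,\ \sqrt d+\sqrt L+u]$ with probability at least $1-2e^{-u^2/2}$.

**(T2)** (Matrix Chernoff inequality [15].) Let $w_i\in\mathbb R^N$ be independent unit vectors with $\sum_i\mathbb Ew_iw_i^\top=\mu I$, and let $0<\eta\le1$. Then $\sum_iw_iw_i^\top\preceq(1+\eta)\mu I$ with probability at least $1-Ne^{-\eta^2\mu/3}$.

**(T3)** (Maurey-Pisier inequality [16].) Let $g,g'$ be independent standard Gaussian vectors, and let $F$ be a smooth matrix-valued map whose derivative has polynomial growth. For $q\ge1$,

$$\mathbb E\|F(g)-\mathbb EF(g)\|^q\le(\pi/2)^q\,\mathbb E\|DF(g)g'\|^q .$$

**(T4)** (Noncommutative Khintchine inequality [17].) If $G$ is a centered $N\times N$ matrix with jointly Gaussian entries and $q\ge2$, then

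$$(\mathbb E\|G\|^q)^{1/q}\le C\sqrt q\,N^{1/q}\max\{\|\mathbb EGG^\top\|,\|\mathbb EG^\top G\|\}^{1/2}.$$

**(T5)** (Wick's diagram formula [18].) If the $g_u$ are independent standard Gaussians, then every product of variables of the form $g_ug_v-\delta_{uv}$ has nonnegative expectation.

The first lemma is the core of the argument. For scalar blocks, the interval in it is that of Bai and Yin [19]. Its proof combines two known devices: non-backtracking operators [20], [21], [22], and the comparison of operator-valued Gaussian moments with scalar ones [17], [23].

**Lemma IV.1.** *Fix $0<\beta<1$, $\eta>0$ and $C_0>0$. Let $V_1,\dots,V_r$ be deterministic matrices with $n$ rows and orthonormal columns, where $n,r\le d^{C_0}$. Suppose that*

$$\sum_jV_jV_j^\top\preceq\beta d\,I .$$

*Let $a_1,\dots,a_r$ be independent and uniform on the unit sphere of $\mathbb R^d$, and put $X=[a_1\otimes V_1,\dots,a_r\otimes V_r]$. Then w.o.p., uniformly in the choice of the $V_j$,*

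$$\sigma_{\min}(X)\ge1-\sqrt\beta-\eta,\qquad \|X\|\le1+\sqrt\beta+\eta .$$

*Proof.* Write $a_j=h_j/\|h_j\|$ with independent $h_j\sim\mathcal N(0,I/d)$, and put $t_j=\|h_j\|^2$. For each fixed $\gamma>0$, w.o.p. $\max_j|t_j-1|\le\gamma$. It therefore suffices to treat $\widetilde X=[T_1,\dots,T_r]$, where $T_j=h_j\otimes V_j$. Set

$$\Omega_j=V_jV_j^\top,\qquad M_j=h_jh_j^\top-\tfrac1dI,\qquad E_j=\tfrac1dI\otimes\Omega_j,\qquad Q_j=M_j\otimes\Omega_j .$$

Then $Q_j=T_jT_j^\top-E_j$, and $S=\sum_jE_j$ satisfies $0\preceq S\preceq\beta I$. Define the non-backtracking operator on $(\mathbb R^{dn})^r$ by

$$(By)_j=\sum_{l\ne j}Q_ly_l .$$

Fix $\sqrt\beta<\rho_1<\rho<1$. Throughout the proof, $s'=s-1/d$.

*Step 1. A bound on the spectral radius of $B$ suffices.* For real $s$ with $|s|\ge\rho$, the matrix $s'I+S$ is invertible, since $\rho>\beta$. Consider the symmetric matrix

$$\Phi(s)=\operatorname{diag}\Big(\frac{s'+t_j}{s}I\Big)-\widetilde X^\top(s'I+S)^{-1}\widetilde X .$$

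Suppose that $\Phi(s)x=0$ with $x\ne0$. Put

$$v=s(s'I+S)^{-1}\widetilde Xx,\qquad w_j=\frac{sT_jx_j-E_jv}{s'},\qquad y_j=\frac{v-w_j}{s}.$$

Then $\sum_jw_j=v$ and $T_j^\top v=(s'+t_j)x_j$. Using $T_j^\top T_j=t_jI$, $E_jT_j=T_j/d$ and $E_j^2=E_j/d$, we find

$$T_j^\top y_j=x_j,\qquad E_jy_j=\frac{E_jv-T_jx_j/d}{s'}.$$

Thus $y\ne0$ and $Q_jy_j=w_j$. It follows that $(By)_j=v-w_j=sy_j$, so $s$ is an eigenvalue of $B$.

Now assume that the spectral radius of $B$ is less than $\rho$. Then $\Phi(s)$ is nonsingular for all real $|s|\ge\rho$, and it tends to $I$ as $s\to\pm\infty$. Hence $\Phi(\rho)$ and $\Phi(-\rho)$ are positive definite. Since $0\preceq S\preceq\beta I$, this gives

$$\frac{(\rho-\beta)(\min_jt_j-\rho-1/d)}{\rho}\,I\preceq\widetilde X^\top\widetilde X\preceq\frac{(\rho+\beta)(\rho+\max_jt_j)}{\rho}\,I. \tag{IV.1}$$

At $\rho=\sqrt\beta$, $t_j=1$ and $d=\infty$, the two coefficients equal $(1-\sqrt\beta)^2$ and $(1+\sqrt\beta)^2$. So it remains to show, for each fixed $\rho\in(\sqrt\beta,1)$, that the spectral radius is less than $\rho$ w.o.p.

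*Step 2. Comparison with scalar blocks.* Let $p=\lceil(\log d)^2\rceil$ and $N_p=\operatorname{diag}(Q_j)B^{p-1}$. The $(i,j)$ block of $N_p$ is the sum of $Q_{j_1}\cdots Q_{j_p}$ over all sequences from $j_1=i$ to $j_p=j$ with consecutive indices distinct. Also $\|B^p\|\le r\|N_p\|_F$.

Expand $\|N_p\|_F^2$ and group the sequences $(j_1,\dots,j_{2p})$ by their pattern of equalities, which is a partition $\pi$ of $\{1,\dots,2p\}$. This gives

$$\mathbb E\|N_p\|_F^2=\sum_{\pi\in\mathcal P}\omega(\pi)\sum_{j\text{ has pattern }\pi}\operatorname{Tr}(\Omega_{j_1}\cdots\Omega_{j_{2p}}), \tag{IV.2}$$

where $\omega(\pi)=\mathbb E\operatorname{Tr}(M_{j_1}\cdots M_{j_{2p}})$. The family $\mathcal P$ depends only on $p$, and $\omega(\pi)$ depends only on $\pi$ and $d$. By (T5), $\omega(\pi)\ge0$.

Put $L=\beta d$. We claim that every partition $\sigma$ with $|\sigma|$ blocks satisfies

$$\Big\|\sum_{j\text{ constant on the blocks of }\sigma}\Omega_{j_1}\cdots\Omega_{j_{2p}}\Big\|\le L^{|\sigma|}. \tag{IV.3}$$

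To see this, read the product from right to left and give each block an auxiliary tensor factor $\mathbb R^r$.

- At the first position of a block, apply $x\mapsto\sum_je_j\otimes\Omega_jx$. This map has norm at most $\sqrt L$.
- At each intermediate position of the block, apply the contraction $\sum_je_je_j^\top\otimes\Omega_j$.
- At its last position, apply the adjoint of the first map.

For a singleton block, apply the first map and then its adjoint, and use $\Omega_j^2=\Omega_j$. The composition of all these maps is the operator in (IV.3), which proves the claim.

Let $\mu$ be the Möbius function of the partition lattice. By Möbius inversion and (IV.3), the inner sum in (IV.2) has absolute value at most

$$n\sum_{\sigma\ge\pi}|\mu(\pi,\sigma)|L^{|\sigma|}=n\,L(L+1)\cdots(L+|\pi|-1).$$

Let $B^0$ and $N_p^0$ be the same operators in the scalar model, where $n=1$, $V_j=1$ and there are $L'=\lceil L\rceil+2p$ indices. In that model the inner sum equals $L'(L'-1)\cdots(L'-|\pi|+1)$, which is at least $L(L+1)\cdots(L+|\pi|-1)$. Therefore

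$$\mathbb E\|N_p\|_F^2\le n\,\mathbb E\|N_p^0\|_F^2. \tag{IV.4}$$

*Step 3. The scalar model.* Put $H=[h_1,\dots,h_{L'}]$ and $\beta_0=L'/d=\beta+o(1)$. Let $\mathcal E$ be the event that all $t_j$ are within $\gamma$ of $1$ and all eigenvalues of $H^\top H$ are within $\gamma$ of

$$J=[(1-\sqrt\beta)^2,(1+\sqrt\beta)^2].$$

By (T1), $\mathbb P(\mathcal E^c)\le e^{-cd}$ for fixed $\gamma>0$ and large $d$.

Suppose that $(s-B^0)y=z$, where $s$ is complex and $|s|\ge\rho_1$. With $v=\sum_lM_ly_l$, $x_j=h_j^\top y_j$ and $\bar z=\sum_jz_j$, we get

$$s'y_j=v+z_j-x_jh_j,\qquad (s'+\beta_0)v=sHx-\bar z/d. \tag{IV.5}$$

Apply $h_j^\top$ to the first equation and eliminate $v$. The result is

$$\frac{(s'+t_j)(s'+\beta_0)}{s}x_j-(H^\top Hx)_j=\frac{h_j^\top\big((s'+\beta_0)z_j-\bar z/d\big)}{s}. \tag{IV.6}$$

On $\mathcal E$, the coefficient of $x_j$ equals $1+\beta+s+\beta/s+O(\gamma)$, uniformly for $|s|\ge\rho_1$. The values of $1+\beta+s+\beta/s$ lie on or outside a fixed ellipse that contains $J$ in its interior. For small $\gamma$, the matrix on the left of (IV.6) therefore has a bounded inverse.

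Moreover, $|s'|$ and $|s'+\beta_0|$ are bounded below. By (IV.5) and (IV.6), on $\mathcal E$ the operator $B^0$ has no eigenvalue with $|s|\ge\rho_1$, and $\|(s-B^0)^{-1}\|\le d^C$ on the circle $|s|=\rho_1$. Cauchy's formula then gives $\|N_p^0\|_F\le d^C\rho_1^p$ on $\mathcal E$.

In all cases $\|N_p^0\|_F\le d\,\big(L'(1+\sum_jt_j)\big)^p$. By the Cauchy-Schwarz inequality, $\mathcal E^c$ contributes at most $e^{-cd/2}d^{Cp}$ to the second moment. Hence

$$\mathbb E\|N_p^0\|_F^2\le d^C\rho_1^{2p}.$$

*Step 4. Conclusion.* By (IV.4) and Markov's inequality, the spectral radius of $B$ is at least $\rho$ with probability at most $d^C(\rho_1/\rho)^{2p}$. This decays faster than every power of $d$. Taking $\rho$ close to $\sqrt\beta$ in (IV.1) proves the lemma. ∎

We return to tensors. Deleting columns of $U$ preserves both bounds in Theorem II.1, so we may assume $r=\lfloor(1-\varepsilon)d^k/m\rfloor$. Set

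$$n=d^{k-1},\qquad \alpha=\frac rn=\frac{1-\varepsilon}{k}+o(1),\qquad u_i=a_{i2}\otimes\cdots\otimes a_{ik},\qquad K=[u_1,\dots,u_r].$$

For $2\le s\le k$, let $W_{is}:\mathbb R^d\to\mathbb R^n$ be the isometry that substitutes its argument for $a_{is}$ in $u_i$. Let $\mathcal S_i$ be the sum of the ranges of these maps. It contains $u_i$, and the projector onto it is $\preceq\sum_sW_{is}W_{is}^\top$.

**Lemma IV.2.** *For each fixed $\eta>0$, w.o.p.*

$$\sum_iW_{is}W_{is}^\top\preceq(1+\eta)\alpha d\,I\quad(2\le s\le k),\qquad \sigma_{\min}(K)\ge\tfrac25,\qquad\|K\|\le2 .$$

*Proof.* Up to the order of the factors, $W_{is}W_{is}^\top=I\otimes w_{is}w_{is}^\top$, where $w_{is}$ is the tensor product of the other $k-2$ unit vectors. Since $\mathbb Ew_{is}w_{is}^\top=d^{2-k}I$, the first assertion follows from (T2).

Next, $u_i=a_{i2}\otimes w_{i2}$, and w.o.p. $\sum_iw_{i2}w_{i2}^\top\preceq0.35\,d\,I$. Condition on the $w_{i2}$ and apply Lemma IV.1 with $\beta=0.35$, noting that $1-\sqrt{0.35}>2/5$. ∎

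The next lemma shows that the other summands capture at most about a fraction $\alpha$ of any vector in $\mathcal S_j$.

**Lemma IV.3.** *Let $P_j$ be the orthogonal projector onto $\operatorname{span}\{u_i:i\ne j\}$. For each fixed $\eta>0$, w.o.p.*

$$\|P_jy\|^2\le(\alpha+\eta)\|y\|^2\qquad\text{for all }j\text{ and all }y\in\mathcal S_j .$$

*Proof.* It suffices to treat one $j$. For a nonnegative random variable $Y$, write $Y\prec\psi$ if $(\mathbb EY^q)^{1/q}\le d^\delta\psi$ for all fixed $q\ge1$, $\delta>0$ and all large $d$. Such bounds can be multiplied. Uniform bounds pass to maxima of polynomially many variables.

Let the columns of $W$ be an orthonormal basis of $\mathcal S_j$. For every deterministic matrix $Z$ with $n$ rows,

$$\|W^\top Z\|_F^2\le\sum_s\|W_{js}^\top Z\|_F^2\prec d^{2-k}\|Z\|_F^2. \tag{IV.7}$$

Indeed, $W_{js}^\top Z$ is multilinear in $k-2$ independent uniform unit vectors. For one such vector $a$, we have $(\mathbb E\|Ma\|^q)^{1/q}\le C\sqrt{q/d}\,\|M\|_F$. Apply this bound to one vector at a time.

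For $i\ne j$, write $a_{is}=g_{is}/\|g_{is}\|$ with standard Gaussian vectors $g_{is}$. Define $\widetilde u_i$ and $\widetilde W_{is}$ with $g_{is}/\sqrt d$ in place of $a_{is}$, and put $\widetilde K=[\widetilde u_i]_{i\ne j}$. These objects are independent of $W$. For a small fixed $\tau>0$, set

$$R=(\widetilde K\widetilde K^\top+\tau I)^{-1},\qquad F=I-\tau R .$$

We have $0\preceq F\preceq P_j$, so $\operatorname{Tr}F\le r$. The matrix $\mathbb EF$ commutes with the action of $O(d)^{k-1}$ on $\mathbb R^n$, so it is scalar. Thus $\mathbb EF\preceq\alpha I$. By Lemma IV.2, w.o.p. $\sigma_{\min}(\widetilde K)\ge1/3$, and then

$$P_j\preceq(1+9\tau)F. \tag{IV.8}$$

With $W$ fixed, the derivative of $W^\top FW$ in an independent Gaussian direction $g'=(g'_{is})$ is $\tau(G+G^\top)$, where

$$G=\frac1{\sqrt d}\sum_{i\ne j}\sum_s Y_{is}\,g'_{is}\,y_i^\top,\qquad Y_{is}=W^\top R\widetilde W_{is},\qquad y_i=W^\top R\widetilde u_i .$$

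Since $\|R\|\le1/\tau$ and $\|R\widetilde K\|^2\le1/(4\tau)$, applying (IV.7) conditionally on the $g_{is}$ gives

$$\max_i\|y_i\|^2\prec d^{2-k},\qquad\max_{i,s}\|Y_{is}\|_F^2\prec d^{3-k}.$$

Also $\|\sum_iy_iy_i^\top\|\le1/(4\tau)$. Lemma IV.2, with the trivial bound $r$ on its exceptional event, gives $\|\sum_{i,s}Y_{is}Y_{is}^\top\|\prec d$. Taking expectations over $g'$ only, we obtain

$$\|\mathbb E'GG^\top\|=\frac1d\Big\|\sum_{i,s}\|y_i\|^2\,Y_{is}Y_{is}^\top\Big\|\prec d^{2-k},$$

$$\|\mathbb E'G^\top G\|=\frac1d\Big\|\sum_{i,s}\|Y_{is}\|_F^2\,y_iy_i^\top\Big\|\prec d^{2-k}.$$

As $k\ge3$, (T3) and (T4) imply $\|W^\top(F-\mathbb EF)W\|\prec d^{-1/2}$. Hence w.o.p. $W^\top FW\preceq(\alpha+\eta/2)I$. The lemma follows from (IV.8) when $\tau$ is small enough. ∎

**Proof of Theorem II.1.** Let the columns of $V_i$ be an orthonormal basis of the orthogonal complement of $u_i$ in $\mathcal S_i$. We have the orthogonal decomposition

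$$\mathcal T(A_i)=(\mathbb R^d\otimes u_i)\oplus(a_{i1}\otimes\operatorname{range}V_i).$$

After reordering the columns, we may therefore take

$$U=[\,I\otimes K,\ X\,],\qquad X=[a_{11}\otimes V_1,\dots,a_{r1}\otimes V_r].$$

Since

$$1-\frac{(k-1)\alpha}{1-\alpha}=\frac{1-k\alpha}{1-\alpha}$$

tends to a limit larger than $\varepsilon$, we can fix $\eta\le\varepsilon/10$ such that, for large $d$,

$$\theta:=1-\alpha-\eta\ge\frac35,\qquad\frac{(k-1)(1+\eta)\alpha}{\theta}\le1-\varepsilon. \tag{IV.9}$$

Condition on all $a_{is}$ with $s\ge2$, and assume the conclusions of Lemmas IV.2 and IV.3. Then

$$\sum_iV_iV_i^\top\preceq(k-1)(1+\eta)\alpha d\,I\preceq\theta(1-\varepsilon)d\,I. \tag{IV.10}$$

Let $P$ be the projector onto the range of $K$. For $y\in\operatorname{range}V_i$, Lemma IV.3 gives

$$\|(I-P)y\|^2=\min_{c\in\mathbb R}\|(I-P_i)(y-cu_i)\|^2\ge\theta\|y\|^2,$$

because $y-cu_i\in\mathcal S_i$ and $y\perp u_i$. So $(I-P)V_i=\widehat V_iR_i$, where $\widehat V_i$ has orthonormal columns and the square matrix $R_i$ satisfies $\sigma_{\min}(R_i)\ge\sqrt\theta$. By (IV.10),

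$$\sum_i\widehat V_i\widehat V_i^\top\preceq\frac1\theta(I-P)\Big(\sum_iV_iV_i^\top\Big)(I-P)\preceq(1-\varepsilon)d\,I .$$

Apply Lemma IV.1 with $\beta=1-\varepsilon$ to both $(V_i)$ and $(\widehat V_i)$. Since $1-\sqrt{1-\varepsilon}\ge\varepsilon/2$, w.o.p.

$$\|X\|\le2,\qquad\sigma_{\min}\big((I\otimes(I-P))X\big)\ge\sqrt\theta\cdot\frac{2\varepsilon}5\ge\frac{3\varepsilon}{10}.$$

Now let $z=(I\otimes K)x+Xy$. Applying $I\otimes(I-P)$ gives $\|y\|\le\frac{10}{3\varepsilon}\|z\|$. Consequently,

$$\|x\|\le\tfrac52\big(\|z\|+2\|y\|\big)\le\frac{115}{6\varepsilon}\|z\| .$$

Thus $\|x\|^2+\|y\|^2\le(20/\varepsilon)^2\|z\|^2$, which is the lower bound. Finally, $\|U\|^2\le\|K\|^2+\|X\|^2\le8$. ∎

### B. Proof of Theorem III.1

We first bound the curvature of the rank-one manifold.

**Lemma IV.4.** *Let $A$ and $X$ be nonzero rank-one tensors, with $\|A\|\ge1$ and $\|X-A\|=\delta$. Then*

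$$\|P_X-P_A\|\le2k^2\delta,\qquad\|(I-P_X)(A-X)\|\le k\delta^2 .$$

*Proof.* Let $x_s$ and $a_s$ be the unit factors of $X$ and $A$, and let $\phi_s$ be the angle between the lines they span. The distance from $A$ to the subspace of tensors with $s$-th factor $x_s$ is $\|A\|\sin\phi_s$. Hence

$$\|x_sx_s^\top-a_sa_s^\top\|=\sin\phi_s\le\delta/\|A\|.$$

The first bound follows by changing the factors in (II.1) one at a time.

For the second bound, $(I-P_X)X=0$. Split each $a_s$ into its parts parallel and orthogonal to $x_s$. Then $(I-P_X)A$ is the sum of the terms with at least two orthogonal factors. Its squared norm is at most

$$\|A\|^2\sum_{s<s'}\sin^2\phi_s\sin^2\phi_{s'}\le k^2\delta^4.\qquad∎$$

**Proof of Theorem III.1.** Write $X_i=X_i^t$, $\delta_i=\|X_i-A_i\|$ and $e=e_t$. For a tuple $\xi=(\xi_i)$, put $\|\xi\|^2=\sum_i\|\xi_i\|^2$. We have $\kappa\ge1$ and $e\le1/(12k^2\kappa)$, so every $X_i$ is nonzero.

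Let $\xi_i\in\mathcal T(X_i)$. Lemma IV.4 gives $\|\xi_i-P_{A_i}\xi_i\|\le2k^2\delta_i\|\xi_i\|$. By the definition of $\kappa$ and the Cauchy-Schwarz inequality,

$$\Big\|\sum_i\xi_i\Big\|\ge\Big(\frac{1-2k^2e}{\kappa}-2k^2e\Big)\|\xi\|\ge\frac{\|\xi\|}{2\kappa}. \tag{IV.11}$$

In particular, the least squares problem in step 1 has a unique solution, which we now denote by $\xi$.

Put $\zeta_i=P_{X_i}(A_i-X_i)$. By Lemma IV.4,

$$\widetilde T-\sum_iX_i=\sum_i\zeta_i+w,\qquad\|w\|\le\|E\|+ke^2 .$$

The tensor $\sum_i(\xi_i-\zeta_i)$ is the orthogonal projection of $w$ onto $\sum_i\mathcal T(X_i)$. So (IV.11) gives $\|\xi-\zeta\|\le2\kappa(\|E\|+ke^2)$. Using Lemma IV.4 once more,

$$\Big(\sum_i\|X_i+\xi_i-A_i\|^2\Big)^{1/2}\le\|\xi-\zeta\|+ke^2\le3k\kappa\,(e^2+\|E\|).$$

By (III.1), step 2 multiplies this error by at most $k$. Hence $e_{t+1}\le3k^2\kappa(e^2+\|E\|)\le b(e^2+\|E\|)$. ∎
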